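# Bridging coverage and volume: a new confidence ellipsoid for linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a confidence ellipsoid for $p\ge3$ regression coefficients when the error variance is unknown. It is smaller than Scheffé's $F$ ellipsoid for every sample, and it has higher coverage probability for every parameter value. This holds at every confidence level and for any number of residual degrees of freedom. To our knowledge, it was an open problem whether the $F$ ellipsoid can be dominated at all when $p\ge3$. In high dimension, the radius of the new set also adapts to a small model when one fits the data, and it attains known lower bounds. The radius reduction uses a harmonic penalty of the form that Ding, Tarokh and Yang devised for autoregressive order selection. We show that harmonic growth of the penalty is necessary.

## 1 Introduction

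When a linear model is fitted to data, the error variance is rarely known, and joint statements about $p$ coefficients are usually based on Scheffé's $F$ ellipsoid. It is natural to ask whether another set can have no larger volume and better coverage.

Much is known when the variance is given. Stein (1962) suggested moving the center of the usual set to a shrinkage estimator. Brown (1966) and Joshi (1967) proved that the usual set is inadmissible for $p\ge3$, and Joshi (1969) proved that it is admissible for $p\le2$. Hwang and Casella (1982, 1984) showed that the positive-part James–Stein estimator can serve as the center. Shinozaki (1989) and Tseng and Brown (1997) obtained nonspherical sets of smaller volume. Balls with a reduced, data-dependent radius were proposed by Casella and Hwang (1983), Samworth (2005), and Abeysekera and Kabaila (2017). Their coverage is supported by expansions or by computation.

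Less is known when the variance has to be estimated. Chen and Hwang (1988), Hwang and Ullah (1994), and Takada (1998) gave asymptotic and numerical evidence that recentering still helps. Robert and Casella (1990) treated spherical laws such as the multivariate $t$, which arises when the variance is averaged out. See Casella and Hwang (2012) for a survey. Leeb and Kabaila (2017) proved that the $F$ set is admissible for $p\le2$. For $p\ge3$ we know of no finite-sample proof of domination, even with the radius held fixed.

A second line of work asks how small a valid set can be when the mean is near a low-dimensional model. Li (1989), Beran (1996), Baraud (2004), and Zhou, Li and Zhou (2023) developed adaptive sets and lower bounds. These works do not require the set to be no larger than the usual one for every sample. Adaptation can indeed be costly: for fixed $p$, valid sets built around consistent selectors must be much larger than the usual set (Pötscher, 2009). This parallels the conflict between AIC and BIC in point estimation (Yang, 2005; Leeb and Pötscher, 2008).

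In this paper we obtain domination and adaptation with one procedure. The form of its penalty comes from the bridge criterion of Ding, Tarokh and Yang (2015). That criterion charges the $L$th member of a nested family a multiple of $1+2^{-1}+\cdots+L^{-1}$, and a conservative first step limits what the second step may select. Here the nested family consists of balls in the parameter space. The first step gains a little coverage, and the second step spends it on reducing the radius. The harmonic penalty keeps the spending below the gain at every distance from the origin.

Section 2 formulates the problem and determines the order of the coverage that can be gained. Section 3 defines the bridge set. Section 4 establishes domination, adaptation, and the necessity of the harmonic penalty. Section 5 gives examples, and Section 6 discusses limitations. All proofs are in the Appendix.

## 2 Background

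### 2.1 Notation

Let $\mathbb B(x,r)$ be the closed Euclidean ball with center $x$ and radius $r$. Let $\phi$ be the $\mathcal N(0,I_p)$ density and $f_k$ the $\chi^2_k$ density. We write $H_L=\sum_{k=1}^L1/k$, so that
$$\max\{1,\log(L+1)\}\le H_L\le1+\log L .$$
The orthogonal projection onto a subspace $V$ is $P_V$. The symbols $O_p$ and $o_p$ refer to order in probability.

### 2.2 Problem formulation

Consider a Gaussian linear model with a full-rank $n\times p$ design $X$, coefficient vector $\beta$, least squares estimator $\hat\beta$, and residual mean square $S^2$. Put $\theta=(X^{\mathrm T}X)^{1/2}\beta$, $Y=(X^{\mathrm T}X)^{1/2}\hat\beta$ and $\nu=n-p\ge1$. Then
$$Y\sim\mathcal N(\theta,\sigma^2I_p),\qquad W=S^2/\sigma^2\sim\chi^2_\nu/\nu,$$
and $Y$ and $S$ are independent. A ball for $\theta$ is an ellipsoid for $\beta$ with Scheffé's shape. Inference on a subvector of the coefficients has the same canonical form. We allow $\nu=\infty$, meaning $S=\sigma$, and we write
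$$m=\min(p,\nu),\qquad\lambda=\|\theta\|^2/\sigma^2,\qquad \ell=1+\lambda/p .$$

Let $G$ be the distribution function of $\|Y-\theta\|^2/S^2$. Fix $0<\alpha<1$ and define $c$ by $G(c)=1-\alpha$. The $F$ set is
$$C_0=\mathbb B(Y,\sqrt c\,S).$$
A set *dominates* $C_0$ if its volume never exceeds that of $C_0$ and its coverage is at least $1-\alpha$ for all $(\theta,\sigma)$, with strict inequality somewhere. If such a set exists, $C_0$ is inadmissible in Joshi's sense.

### 2.3 Motivation

We first ask how much coverage can be gained without changing the volume. Consider the positive-part James–Stein estimator
$$T_a=\Bigl(1-\frac{aS^2}{\|Y\|^2}\Bigr)_+Y .$$
For $b>0$ define
$$K(b)=\frac{p}{3(p+b)}\,E\bigl\{\min(1,W)\,bWf_p(bW)\bigr\}>0 .$$
Let $\kappa=2$ if $p\ge5$, and let $\kappa=5/4$ if $p\in\{3,4\}$. Put
$$a_0=\{K(c)/306\}^{1/(\kappa-1)} .$$

**Theorem 1.** *Suppose that $p\ge3$, $\nu\ge1$ and $0<a\le a_0$. Let $\gamma=aK(c)/(2p)$. Then for all $\theta$ and $\sigma$,*
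$$\mathrm{pr}\{\theta\in\mathbb B(T_a,\sqrt c\,S)\}\ge1-\alpha+\gamma/\ell .$$

**Remark 1.** Together with the theorem of Leeb and Kabaila (2017), this shows that the $F$ set is admissible if and only if $p\le2$. Taking $\theta=0$ shows that $\gamma\le\alpha$.

The surplus decays like $1/\ell$, and no other construction can slow this decay. The following is a standard Bayesian comparison.

**Proposition 1.** *Let $\sigma=1$ and draw $\theta$ from $\mathcal N(0,\tau^2I_p)$. Any set whose volume never exceeds that of $C_0$ has average coverage at most $1-\alpha+p/(2\tau^2)$.*

Hence a procedure can afford an additional error probability of order at most $1/L$ when $\lambda$ is about $pL$. On the logarithmic scale, this is the harmonic number $H_L$.

## 3 Bridge confidence set

We call a family of confidence sets $\{B_t:t>0\}$ *honest* if
$$\mathrm{pr}(\theta\notin B_t)\le e^{-t}\quad\text{for all }\theta,\ \sigma,\ t .$$
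The sets may be randomized and may be very large for some samples. The trivial choice $B_t=\mathbb R^p$ is allowed.

Fix $0<a\le a_0$, an honest family, and a number
$$M\ge M_0=11+2\log(1/\gamma).$$
Define the index of the observation and its penalty by
$$\hat L=1+\Bigl\lfloor\frac{\|Y\|^2}{pS^2}\Bigr\rfloor,\qquad \hat t=M\sum_{k=1}^{\hat L}\frac1k . \tag{1}$$
The *bridge set* $C_{\rm BC}$ is obtained in two steps.

1. Form the ball $C_1$ with center $T_a$ and volume $(1-e^{-\hat t})\operatorname{vol}(C_0)$.
2. Report $B_{\hat t}$ if its volume is less than that of $C_1$. Otherwise report $C_1$.

**Intuitive argument.** The second step uses the data to choose between two sets, so their error probabilities may add. With a constant penalty, the added error could stay constant while the surplus of the first step tends to zero. A penalty linear in $\hat L$ would be safe, but it would soon make $B_{\hat t}$ too large to be chosen. The harmonic penalty starts high enough to respect the surplus near the origin. It then grows only logarithmically, so the second step remains useful far from the origin.

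## 4 Performance of the bridge set

### 4.1 Domination

**Theorem 2.** *Suppose that $p\ge3$, $\nu\ge1$ and $0<\alpha<1$. For every honest family, $\operatorname{vol}(C_{\rm BC})<\operatorname{vol}(C_0)$ for every sample with $S>0$. Moreover, for all $\theta$ and $\sigma$,*
$$\mathrm{pr}(\theta\in C_{\rm BC})\ge\mathrm{pr}(\theta\in C_1\cap B_{\hat t})\ge1-\alpha+\frac{\gamma}{2\ell}.$$

**Remark 2.** If the $B_t$ are nonrandomized balls, then so is $C_{\rm BC}$. With $B_t=\mathbb R^p$ we already obtain an explicit ball that strictly improves both the radius and the coverage of $C_0$ in every dimension $p\ge3$.

### 4.2 Adaptivity of the radius

We now choose a family for which the reduction is substantial. Let $\mathcal V$ be a finite collection of proper subspaces of $\mathbb R^p$, with positive weights satisfying $\sum_Vw_V\le1$. For $V\in\mathcal V$ of dimension $d$ and codimension $D=p-d$, put
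$$\zeta_V=\min\Bigl\{1,\frac{DS^2}{\|Y-P_VY\|^2}\Bigr\},\qquad \eta_V(t)=\Bigl\{\frac{t+\log(8/w_V)}{m}\Bigr\}^{1/2}.$$
Consider the ball with center $Y-\zeta_V(Y-P_VY)$ and squared radius
$$S^2\{p-\zeta_VD+42\,p\,\eta_V(t)\}. \tag{2}$$
The radius is taken to be infinite if $\eta_V(t)>1/16$. Let $B_t$ be the smallest of these balls, with ties broken in a fixed order. Shrinkage balls of this type go back to Stein (1981), Li (1989) and Beran (1996), and the weighting over models follows Baraud (2004).

**Theorem 3.** *This family is honest. Let $V\in\mathcal V$ and $u>0$, and put $\lambda_V=\|\theta-P_V\theta\|^2/\sigma^2$ and $L=\lfloor\ell\rfloor$. Suppose that $\eta=\eta_V(3MH_L+u)\le1/16$. Then, with probability at least $1-e^{-u}$, the squared radii of $B_{\hat t}$ and $C_{\rm BC}$ are at most*
$$\sigma^2\Bigl(d+\frac{D\lambda_V}{D+\lambda_V}+71\,p\,\eta\Bigr).$$

The first two terms are the risk of the best linear shrinkage towards $V$. The requirement of domination enters only through $MH_L$, and the next result shows that $M$ need not be large.

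**Proposition 2.** *Take $a=a_0$. There are constants $m_\alpha$ and $A_\alpha$, depending only on $\alpha$, such that $M_0\le A_\alpha+2\log(p/m)$ whenever $m\ge m_\alpha$.*

### 4.3 Necessity of the harmonic penalty

**Proposition 3.** *Replace $\hat t$ in (1) by $t_{\hat L}$, where $0<t_1\le t_2\le\cdots$. Let $C_1$ be any set of positive volume at most $\operatorname{vol}(C_0)$. Suppose that the two-step rule has coverage at least $1-\alpha$ for every honest family. Then $\inf_L(t_L-H_L)>-\infty$.*

**Remark 3.** Up to the factor $M$, the penalty in (1) therefore has the slowest growth for which Theorem 2 can hold. A better first step would not change this.

## 5 Examples

In the following cases $m\to\infty$, $\alpha$ is fixed, and $a=a_0$. The squared radius of $C_0$ is then $\{1+o_p(1)\}p\sigma^2$. In each case the bridge set dominates $C_0$ exactly, whether or not the stated assumptions on $\theta$ hold.

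**Case 1: moderate coefficients.** Let $\mathcal V$ contain only $\{0\}$. Suppose that $M=o(m)$ and $\lambda/p\to\tau^2$, and put $q=\tau^2/(1+\tau^2)$. By Theorem 3, the squared radius is at most $\{q+o_p(1)\}p\sigma^2$.

The constant $q$ cannot be improved. Draw $\theta$ from $\mathcal N(0,\tau^2\sigma^2I_p)$ with $\tau>0$, so that the posterior covariance is $q\sigma^2I_p$. A set no larger than a ball of squared radius $(1-\epsilon)qp\sigma^2$ has posterior probability at most $\mathrm{pr}\{\chi^2_p\le(1-\epsilon)p\}$, which tends to zero. Any valid set must therefore exceed this volume with probability at least $1-\alpha-o(1)$.

**Case 2: a small correct model.** Suppose that $\nu\ge p$, $M=M_0$ and $\lambda=O(p)$. Suppose also that $\theta$ lies in one of boundedly many equally weighted models, and that this model has dimension $d$. The squared radius is then $O_p(d+\sqrt p)\,\sigma^2$. This is the optimal order even when $\sigma$ is known and domination is not required (Li, 1989; Baraud, 2004).

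**Case 3: sparse regression.** Let $\mathcal V$ consist of the models with $d<p$ regressors, with weights $\{p\binom pd\}^{-1}$. The design is arbitrary. Suppose that $\beta$ has $s\le p/2$ nonzero entries, that $M\to\infty$, and that
$$\log p+\log\tbinom ps+MH_L=o(m).$$
By Theorem 3, the radius $\rho$ of $B_{\hat t}$ is $o_p(\sigma\sqrt p)$.

Now let $\tilde\theta$ be any estimator with $\|\tilde\theta-\theta\|=o_p(\sigma\sqrt p)$, such as least squares after a consistent selection rule. Enlarge each $B_t$ to the smallest ball centered at $\tilde\theta$ that contains it. The new family is still honest. The original $B_{\hat t}$ covers $\theta$ with probability at least $1-\sum_le^{-MH_l}$, which tends to one. On that event the enlarged radius is at most $2\rho+\|\tilde\theta-\theta\|$.

With probability tending to one, the bridge set is thus centered at $\tilde\theta$ and its radius is negligible compared with Scheffé's. The obstruction that Pötscher (2009) found for fixed $p$ does not extend to this setting.

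## 6 Discussion

Estimating the variance does not prevent improvement on the usual confidence set. The improvement can be made in coverage and radius at once, and in high dimension it is compatible with optimal adaptation.

Our constants are conservative. The bound $a_0$ is far below the customary James–Stein constant, and we do not prove that a fixed-radius ball with $a$ near $p-2$ dominates $C_0$. The particular balls (2) are selected only when $m$ is very large, so for small $p$ the guaranteed improvement is strict but slight. Since Theorem 2 accepts any honest family, sharper balls can be substituted without a new coverage proof. It would be interesting to find the largest valid $a$, and to treat Hotelling's ellipsoid, where the whole covariance matrix is unknown.

## Appendix: Proofs

Throughout, we rescale so that $\sigma=1$ and write $Z=Y-\theta$. We use the following facts:
$$EW=1,\qquad EW^2\le3,\qquad xf_p(x)=pf_{p+2}(x)\le p/2. \tag{3}$$

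### A.1 Proof of Theorem 1

**Lemma 1.** *For $p\ge3$,*
$$E\|Y\|^{-2}\le\frac6{p+\lambda},\qquad p\,E\|Y\|^{-2\kappa}\le\frac{48}{p+\lambda}.$$

*Proof.* Given a Poisson variable $N$ with mean $\lambda/2$, the variable $\|Y\|^2$ is $\chi^2_k$ with $k=p+2N$. We have $E(1/k)\le1/p$ and $E(1/k)\le E\{1/(2+2N)\}\le1/\lambda$. Hence $E(1/k)\le2/(p+\lambda)$. The first claim follows from $E(\chi_k^2)^{-1}=1/(k-2)\le3/k$.

For the second claim it suffices to show that $p\,E(\chi^2_k)^{-\kappa}\le24/k$ for $k\ge p$. If $p\ge5$, the left side is $p/\{(k-2)(k-4)\}\le25/(3k)$.

If $p\le4$, put
$$\mu_k=E(\chi^2_k)^{-5/4}=2^{-5/4}\,\frac{\Gamma(k/2-5/4)}{\Gamma(k/2)}.$$
Since $\mu_{k+2}=(1-5/(2k))\mu_k$, we have $(k+2)\mu_{k+2}\le k\mu_k$. Also $3\mu_3<5.2$ and $4\mu_4<2.1$. Thus $\mu_k\le6/k$ for all $k\ge3$, and $p\mu_k\le24/k$. ∎

**Lemma 2.** *Let $b>0$ and $0<a\le p$. If $p\le4$, assume also that $a\le1$. Then*
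$$\mathrm{pr}(\|T_a-\theta\|^2\le bW)\ge G(b)+\frac{aK(b)-153a^\kappa}{p+\lambda}.$$

*Proof.* Condition on $W$, and put $A=aW$, $r^2=bW$ and $B=\mathbb B(0,r)$.

*Step 1: the inverse map.* The map $y\mapsto v=y-Ay/\|y\|^2$ is a diffeomorphism from $\{\|y\|^2>A\}$ onto $\mathbb R^p\setminus\{0\}$. Write its inverse as $y=v+h(v)$. Put $R=\|y\|$ and $\varrho=\|v\|$, so that $R=\varrho+A/R$. Then
$$\|h\|=A/R\le\min(\sqrt A,\ A/\varrho).$$
The Jacobian matrix of $h$ has a tangential eigenvalue $e_1$ of multiplicity $p-1$ and a radial eigenvalue $e_2$:
$$e_1=\frac A{R\varrho},\qquad e_2=-\frac A{R^2+A}.$$
We have $R^2>A$, $R\varrho=R^2-A$, and $\varrho^2\le R\varrho\le\varrho^2+A$. Therefore
$$-\tfrac12<e_2<0,\qquad|e_2|\le e_1\le\frac A{\varrho^2},\qquad \operatorname{div}h\ge\frac{(p-2)A}{\varrho^2+A}. \tag{4}$$

*Step 2: change of variables.* Let $\psi(x)=x-\log(1+x)$, and put
$$\mathcal E=\tfrac12\|h\|^2+(p-1)\psi(e_1)+\psi(e_2).$$
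Below, $h$ and $\mathcal E$ are evaluated at $v=\theta+z$. Discarding the event $T_a=0$, we find that the conditional coverage is at least
$$\int_B\phi(z+h)(1+e_1)^{p-1}(1+e_2)\,dz=\int_B\phi(z)\exp(\operatorname{div}h-z^{\mathrm T}h-\mathcal E)\,dz .$$

Let $\phi_r$ be the value of $\phi$ on the boundary of $B$. The field $(\phi-\phi_r)h$ vanishes on that boundary, so the divergence theorem gives a version of Stein's identity:
$$\int_B\phi(z)(\operatorname{div}h-z^{\mathrm T}h)\,dz=\phi_r\int_B\operatorname{div}h\,dz .$$
The singular point $v=0$ contributes nothing, because $h$ is bounded and its derivatives are $O(1/\varrho)$. Using $e^x\ge1+x$ and $\mathcal E\ge0$, we conclude that the conditional coverage is at least
$$\int_B\phi\,dz+\phi_r\int_B\operatorname{div}h\,dz-\int_{\mathbb R^p}\phi\,\mathcal E\,dz. \tag{5}$$
The first term has expectation $G(b)$.

*Step 3: the gain.* For $z\in B$,
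$$\varrho^2+A\le2\lambda+(2b+p)W\le2\max(1,W)\,\frac{(p+b)(p+\lambda)}p .$$
Also $\phi_r\operatorname{vol}(B)=2r^2f_p(r^2)/p$. By (4), the second term of (5) is at least
$$\frac{p-2}p\cdot\frac p{p+b}\cdot\frac{a\min(1,W)\,bWf_p(bW)}{p+\lambda}.$$
Since $(p-2)/p\ge1/3$, its expectation is at least $aK(b)/(p+\lambda)$.

*Step 4: the remainder.* For $x\ge-1/2$ we have $\psi(x)\le\min(|x|,x^2)\le|x|^\kappa$. Hence (4) gives
$$\mathcal E\le\frac{A^2}{2\varrho^2}+\frac{pA^\kappa}{\varrho^{2\kappa}}.$$
Under $\phi$, the vector $\theta+z$ has the law of $Y$. By Lemma 1 and the bounds $EW^2\le3$ and $EW^\kappa\le3$, the last integral in (5) has expectation at most
$$\frac{9a^2+144a^\kappa}{p+\lambda}\le\frac{153a^\kappa}{p+\lambda}. \qquad ∎$$

By (3), $K(c)\le p/6$, so every $a\le a_0$ satisfies the conditions of Lemma 2. The definition of $a_0$ gives
$$153a^\kappa\le aK(c)/2. \tag{6}$$
Theorem 1 follows by taking $b=c$. ∎

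### A.2 Proof of Proposition 1

Given $(Y,S)$, the parameter is $\mathcal N(qY,qI_p)$ with $q=\tau^2/(1+\tau^2)$. Among sets of a given volume, a ball centered at $qY$ has the largest posterior probability. The average coverage is therefore at most $G(c/q)$.

By (3), $xG'(x)=E\{xWf_p(xW)\}\le p/2$. Hence
$$G(c/q)-G(c)\le\frac p2\log(1+\tau^{-2})\le\frac p{2\tau^2}. \qquad ∎$$

### A.3 Proof of Theorem 2

The statement about volume and the first inequality hold by construction. For the second inequality, put
$$l_0=(\gamma\ell/200)^{1/2},\qquad\epsilon=\sum_{l\ge l_0}e^{-MH_l},$$
where the sum runs over positive integers.

*Step 1: the index is rarely too small.* We have $\lambda\le2\|Y\|^2+2\|Z\|^2$ and $\|Y\|^2<pW\hat L$. Thus
$$\ell\le\hat L\,\Xi,\qquad\text{where }\Xi=1+2W+2\|Z\|^2/p .$$
Minkowski's inequality gives $E\,\Xi^2\le(1+2\sqrt3+2\sqrt{5/3})^2\le50$. By Markov's inequality,
$$\mathrm{pr}(\hat L<l_0)\le\frac{50\,l_0^2}{\ell^2}=\frac\gamma{4\ell}. \tag{7}$$

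*Step 2: the harmonic penalty.* Since $H_l\ge\max\{1,\log(l+1)\}$, we have $e^{-MH_l}\le e^{3-M}(l+1)^{-3}$. Comparing the sum with an integral and using $M\ge M_0$, we obtain
$$\epsilon\le\frac{e^{3-M}}{2l_0^2}=\frac{100\,e^{3-M}}{\gamma\ell}\le\frac\gamma{16\ell}. \tag{8}$$
Honesty and a union bound give
$$\mathrm{pr}(\hat L\ge l_0,\ \theta\notin B_{\hat t})\le\sum_{l\ge l_0}\mathrm{pr}(\theta\notin B_{MH_l})\le\epsilon. \tag{9}$$

*Step 3: the first ball.* If $\hat L\ge l_0$, then $e^{-\hat t}\le\epsilon$. In that case $C_1$ contains $\mathbb B(T_a,\sqrt{bW})$, where $b=(1-\epsilon)^{2/p}c$ is nonrandom.

For $0<s\le1$ we have $sf_p(sx)\ge s^{p/2}f_p(x)$. Taking $s=b/c$ shows that $G(b)\ge(1-\epsilon)G(c)$ and $K(b)\ge(1-\epsilon)K(c)$. By Lemma 2 and (6),
$$\mathrm{pr}(\|T_a-\theta\|^2\le bW)\ge(1-\epsilon)(1-\alpha)+(1-2\epsilon)\frac\gamma\ell\ge1-\alpha+\frac\gamma\ell-3\epsilon. \tag{10}$$

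Combining (7)–(10) yields
$$\mathrm{pr}(\theta\in C_1\cap B_{\hat t})\ge1-\alpha+\frac\gamma\ell-\frac\gamma{4\ell}-4\epsilon\ge1-\alpha+\frac\gamma{2\ell}. \qquad ∎$$

### A.4 Proof of Theorem 3

We use the following bound (Laurent and Massart, 2000, Lemma 1): for $x>0$,
$$\mathrm{pr}\bigl(|\chi^2_k-k|>2\sqrt{kx}+2x\bigr)\le2e^{-x}.$$

Fix $V$ and write $\zeta=\zeta_V$. Put $\mu=\theta-P_V\theta$, $Z_\perp=Z-P_VZ$, and $Q=\|\mu+Z_\perp\|^2$. Let $x>0$ be such that $\eta=\sqrt{x/m}\le1/16$, and note that $\sqrt{px}\le p\eta$. With probability at least $1-8e^{-x}$, all four of the following bounds hold:
$$\bigl|\|Z\|^2-p\bigr|\le4p\eta,\quad\bigl|\|Z_\perp\|^2-D\bigr|\le4p\eta,\quad|W-1|\le4\eta,\quad|\mu^{\mathrm T}Z|\le\sqrt{2x\lambda_V}. \tag{11}$$
On this event, $3/4\le W\le5/4$ and $\|Z_\perp\|^2\le\|Z\|^2\le5p/4$.

*Honesty.* The squared distance from the center of the ball to $\theta$ is
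$$\|Z\|^2-2\zeta\bigl(\|Z_\perp\|^2+\mu^{\mathrm T}Z\bigr)+\zeta^2Q .$$
By the definition of $\zeta$, we have $\zeta^2Q\le\zeta DW\le pW$. On (11) it follows that
$$\zeta\sqrt{\lambda_V}\le\zeta\sqrt Q+\|Z_\perp\|\le\sqrt{5p},$$
and so $2\zeta|\mu^{\mathrm T}Z|\le7p\eta$. Moreover, $\|Z\|^2$ is within $8p\eta$ of $pW$, and $\|Z_\perp\|^2$ is within $8p\eta$ of $DW$. The squared distance is therefore at most
$$W(p-\zeta D)+31p\eta\le W(p-\zeta D+42p\eta).$$

Take $x=t+\log(8/w_V)$. The ball attached to $V$ then misses $\theta$ with probability at most $w_Ve^{-t}$. Summing over $V$ proves honesty.

*Radius.* Now take $x=3MH_L+u+\log(8/w_V)$, so that (11) has probability at least $1-e^{-u}$. On this event $\|Y\|^2\le2pL+5p/2$, and hence $\hat L\le7L$.

We have $1+\log(7L)\le3H_L$. This is immediate for $L=1$, and for $L\ge2$ it follows from $3H_L\ge3+\log L$. Thus $\hat t\le3MH_L$ and $\eta_V(\hat t)\le\eta$.

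Put $\Lambda=D+\lambda_V$. By (11), $Q-\Lambda\le4p\eta+2\sqrt{2x\lambda_V}$. Convexity of $1/Q$ and the bound $D^2\sqrt{\lambda_V}/\Lambda^2\le\sqrt p$ give
$$\frac{D^2}Q\ge\frac{D^2}\Lambda-\frac{D^2(Q-\Lambda)}{\Lambda^2}\ge\frac{D^2}\Lambda-7p\eta .$$
Consequently
$$\zeta D\ge(1-4\eta)\min(D,\ D^2/Q)\ge D^2/\Lambda-11p\eta .$$
Since $p-D^2/\Lambda=d+D\lambda_V/\Lambda\le p$, the squared radius (2) at $t=\hat t$ is at most
$$(1+4\eta)\Bigl(d+\frac{D\lambda_V}\Lambda+53p\eta\Bigr)\le d+\frac{D\lambda_V}\Lambda+71p\eta .$$
The radii of $B_{\hat t}$ and $C_{\rm BC}$ are no larger than this radius. ∎

### A.5 Proof of Proposition 2

Below, $k_i$ and $A_i$ are positive constants depending only on $\alpha$, and $m$ is sufficiently large.

Chebyshev's inequality, applied to $\|Z\|^2/p$ and to $W$, shows that $|c/p-1|\le A_1m^{-1/2}$. Consider the event
$$\Omega=\{|cW-p|\le A_2\sqrt p\}.$$
On $\Omega$ we have $W\ge1/2$, and Stirling's formula gives $cWf_p(cW)\ge k_1\sqrt p$.

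If $\nu\ge p$, Chebyshev's inequality gives $\mathrm{pr}(\Omega)\ge1/2$ for a suitable $A_2$.

If $\nu<p$, then $\Omega$ is the event that $W$ lies in an interval of length at least $A_2/\sqrt p$. This interval lies within $A_3/\sqrt\nu$ of $1$, where the density of $W$ is at least $k_2\sqrt\nu$, again by Stirling's formula.

In both cases $\mathrm{pr}(\Omega)\ge k_3\sqrt{m/p}$. Since $p/(p+c)\ge1/3$, it follows that $K(c)\ge k_4\sqrt m$. For $p\ge5$ and $a=a_0$, we conclude that
$$\gamma=\frac{K(c)^2}{612\,p}\ge k_5\frac mp ,$$
which gives the bound on $M_0$. ∎

### A.6 Proof of Proposition 3

Let $U$ be an independent uniform variable on $(0,1)$. Put $B_t=\{Y\}$ if $U\le e^{-t}$, and $B_t=\mathbb R^p$ otherwise. This family is honest.

Draw $\theta$ from $\mathcal N(0,\tau^2I_p)$. The rule reports $\{Y\}$ when $U\le e^{-t_{\hat L}}$, and this set almost surely misses $\theta$. Validity therefore requires
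$$1-\alpha\le\mathrm{pr}(\theta\in C_1)-E\bigl\{e^{-t_{\hat L}}\,1(\theta\in C_1)\bigr\}.$$
In particular, $\mathrm{pr}(\theta\in C_1)\ge1-\alpha$. Proposition 1 and the monotonicity of $t_l$ now give, for every $l$,
$$e^{-t_l}\{1-\alpha-\mathrm{pr}(\hat L>l)\}\le\frac p{2\tau^2}.$$

Marginally, $\|Y\|^2/(pW)$ is $1+\tau^2$ times an $F_{p,\nu}$ variable. Choose $F_0$ with $\mathrm{pr}(F_{p,\nu}\ge F_0)\le(1-\alpha)/2$. For $l\ge2F_0$, take $\tau^2=l/F_0-1$. Then $\mathrm{pr}(\hat L>l)\le(1-\alpha)/2$ and $\tau^2\ge l/(2F_0)$, so
$$e^{-t_l}\le\frac{2pF_0}{(1-\alpha)\,l}.$$
The claim follows from $H_l\le1+\log l$. ∎

## References

Abeysekera, W. and Kabaila, P. (2017). Optimized recentered confidence spheres for the multivariate normal mean. *Electron. J. Stat.* 11.

Baraud, Y. (2004). Confidence balls in Gaussian regression. *Ann. Statist.* 32.

Beran, R. (1996). Confidence sets centered at $C_p$-estimators. *Ann. Inst. Statist. Math.* 48.

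Brown, L. D. (1966). On the admissibility of invariant estimators of one or more location parameters. *Ann. Math. Statist.* 37.

Casella, G. and Hwang, J. T. (1983). Empirical Bayes confidence sets for the mean of a multivariate normal distribution. *J. Amer. Statist. Assoc.* 78.

Casella, G. and Hwang, J. T. G. (2012). Shrinkage confidence procedures. *Statist. Sci.* 27.

Chen, J. and Hwang, J. T. (1988). Improved set estimators for the coefficients of a linear model when the error distribution is spherically symmetric with unknown variance. *Canad. J. Statist.* 16.

Ding, J., Tarokh, V. and Yang, Y. (2015). Bridging AIC and BIC: a new criterion for autoregression. arXiv preprint.

Hwang, J. T. and Casella, G. (1982). Minimax confidence sets for the mean of a multivariate normal distribution. *Ann. Statist.* 10.

Hwang, J. T. and Casella, G. (1984). Improved set estimators for a multivariate normal mean. *Statist. Decisions*, Suppl. 1.

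Hwang, J. T. G. and Ullah, A. (1994). Confidence sets centered at James–Stein estimators: a surprise concerning the unknown-variance case. *J. Econometrics* 60.

Joshi, V. M. (1967). Inadmissibility of the usual confidence sets for the mean of a multivariate normal population. *Ann. Math. Statist.* 38.

Joshi, V. M. (1969). Admissibility of the usual confidence sets for the mean of a univariate or bivariate normal population. *Ann. Math. Statist.* 40.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.

Leeb, H. and Kabaila, P. (2017). Admissibility of the usual confidence set for the mean of a univariate or bivariate normal population: the unknown variance case. *J. R. Stat. Soc. B* 79.

Leeb, H. and Pötscher, B. M. (2008). Sparse estimators and the oracle property, or the return of Hodges' estimator. *J. Econometrics* 142.

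Li, K.-C. (1989). Honest confidence regions for nonparametric regression. *Ann. Statist.* 17.

Pötscher, B. M. (2009). Confidence sets based on sparse estimators are necessarily large. *Sankhyā A* 71.

Robert, C. and Casella, G. (1990). Improved confidence sets for spherically symmetric distributions. *J. Multivariate Anal.* 32.

Samworth, R. (2005). Small confidence sets for the mean of a spherically symmetric distribution. *J. R. Stat. Soc. B* 67.

Shinozaki, N. (1989). Improved confidence sets for the mean of a multivariate normal distribution. *Ann. Inst. Statist. Math.* 41.

Stein, C. (1962). Confidence sets for the mean of a multivariate normal distribution. *J. R. Stat. Soc. B* 24.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9.

Takada, Y. (1998). Asymptotic improvement of the usual confidence set in a multivariate normal distribution with unknown variance. *J. Multivariate Anal.* 64.

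Tseng, Y.-L. and Brown, L. D. (1997). Good exact confidence sets for a multivariate normal mean. *Ann. Statist.* 25.

Yang, Y. (2005). Can the strengths of AIC and BIC be shared? *Biometrika* 92.

Zhou, K., Li, K.-C. and Zhou, Q. (2023). Honest confidence sets for high-dimensional regression by projection and shrinkage. *J. Amer. Statist. Assoc.* 118.
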